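\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,fullpage,algorithm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\PING}{\mathsf{PING}}
\newcommand{\PONG}{\mathsf{PONG}}
\newcommand{\WALK}{\mathsf{WALK}}
\newcommand{\HOME}{\mathsf{HOME}}
\newcommand{\TOUR}{\mathsf{TOUR}}
\newcommand{\GO}{\mathsf{GO}}
\newcommand{\BACK}{\mathsf{BACK}}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}

\begin{document}

\title{The Overhead of Making Asynchronous Computations Robust to Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Censor-Hillel, Gelles and Haeupler showed that any asynchronous protocol over an $n$-node network of unknown topology can be protected against the corruption of a $\Theta(1/n)$ fraction of its messages, with communication overhead $O(n\log^2 n)$. We obtain the same resilience with overhead $O(\log n)$ deterministically, and with overhead $O(1)$ using coins that the adversary sees once they are tossed.

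\smallskip
We also prove that constant overhead is impossible without randomness: every deterministic scheme with this resilience has overhead at least $\log n/(\log\log n)^{O(1)}$, even on a known tree.
\end{abstract}

\section{Introduction}

A \emph{coding scheme} turns a distributed protocol $\pi$, written for reliable links, into a protocol $\Pi$ that produces the same transcripts although an adversary alters some of its messages. The fraction of messages that may be altered is its \emph{resilience}. The factor by which the communication grows is its \emph{overhead}.

On general $n$-node networks the best possible resilience is $\Theta(1/n)$~\cite{JKL15,CGH19}. Censor-Hillel, Gelles and Haeupler~\cite{CGH19} attained it in asynchronous networks of unknown topology, by a deterministic scheme with overhead $O(n\log^2 n)$. To our knowledge this is still the best bound in their model.

\paragraph{The Challenge.}
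An asynchronous protocol may use a single link at a time, chosen according to the inputs. The scheme of~\cite{CGH19} involves the whole network in delivering each bit, which costs a factor of at least $n$. To avoid this factor one would like to run $\pi$ unprotected for $n$ steps and then check the result with $O(n)$ messages. There are two difficulties. Such a check cannot visit all the links, so an error may hide on a link that is never used again. In addition, the nodes have to notice that $n$ steps have passed.

\paragraph{Our Contribution.}
We remove the first difficulty at a constant cost. The second is solved by a counter or by coin tosses.

\begin{theorem}\label{thm:main}
Asynchronous protocols over networks of unknown topology have a deterministic coding scheme with resilience $\Theta(1/n)$ and overhead $O(\log n)$. They also have a randomized coding scheme with resilience $\Theta(1/n)$, overhead $O(1)$ and exponentially small failure probability.
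\end{theorem}

The randomized scheme needs neither shared randomness nor private channels. The deterministic scheme sends $O(1)$ messages per bit of $\pi$, and its logarithmic factor is only the length of the counter. One might therefore expect a deterministic scheme with constant overhead. There is none.

\begin{theorem}\label{thm:main-lower}
Every deterministic coding scheme with resilience $\Omega(1/n)$ has overhead at least $\log n/(\log\log n)^{O(1)}$.
\end{theorem}

Thus the optimal overhead is $\Theta(1)$ with randomness and $(\log n)^{1-o(1)}$ without it. We leave open the remaining factor of $(\log\log n)^{O(1)}$. Like the $O(n\log^2n)$ scheme of~\cite{CGH19}, our schemes are given a bound on the communication of $\pi$, and we make no claim about their computational efficiency.

\subsection{Techniques}

\paragraph{Content-Oblivious Receipts.}
We keep a single message in transit at all times. The two ends of a link then agree on the sequence of \emph{directions} in which it was crossed, whatever the noise. On each link outside a spanning tree, one endpoint gradually writes its view of the link into this sequence. Tree codes protect the link while the writing lasts. Afterwards the link can be checked with no communication and no possibility of error.

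\paragraph{Counting Is Hard.}
For the lower bound we build trees, called combs, on which a protocol performs small jobs. If a deterministic simulation spends few bits on every small job, then pieces of its executions can be pasted into an execution that occupies half of the comb's leaves. The rest of the network sees no difference.

\paragraph{A Hierarchy of Jobs.}
By corrupting the answer of one leaf, the adversary can lure the simulation into such a large and useless execution. The wasted messages pay for the corruptions, unless that leaf sends many messages. We nest jobs so that the number of messages a leaf must send grows geometrically with the level. After $\log\log n$ levels it exceeds $\log n$.

\subsection{Related Work}

Interactive coding, rewinding and tree codes are due to Schulman~\cite{Sch96}, and the multiparty problem to Rajagopalan and Schulman~\cite{RS94}. Jain, Kalai and Lewko~\cite{JKL15} obtain constant overhead and resilience $\Theta(1/n)$ when the speaking order is fixed and one node is adjacent to all others. For synchronous networks with $m$ links, constant overhead with resilience $\Theta(1/m)$ is obtained by Hoza and Schulman~\cite{HS16} for protocols that use every link in every round, and by Gelles, Kalai and Ramnarayan~\cite{GKR19} for a fixed speaking order and oblivious noise. Our alternation of checking, announcing a verdict, and simulating or rewinding follows~\cite{GKR19}. Aggarwal, Dani, Hayes and Saia~\cite{ADHS16} simulate an $L$-bit asynchronous protocol with randomized overhead $O(\log(nL))$, but on a synchronous network with private channels.

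Content-oblivious algorithms originate in~\cite{CGH19}. Censor-Hillel, Cohen, Gelles and Sela~\cite{CCGS22} use them to tolerate unlimited corruption on 2-edge-connected networks with polynomial overhead, and prove that this is impossible across a bridge. We borrow from them the idea of encoding data by the direction of a message, and a depth-first search that bounces repeated visits. Chalopin, Chang, Di Luna and Zhou~\cite{CCDZ26} simulate a synchronous round of $b$-bit messages on such networks with $O(b)$ pulses per link. This is a constant overhead when all links are busy.

Logarithmic or nearly logarithmic lower bounds on the overhead are known for \emph{random} noise of constant rate in synchronous networks~\cite{BEGH16,GK17}. Our bound has a different cause, since randomness removes it. It is closer to the hardness of deterministic approximate counting in streams~\cite{ABJ22,Wan24} and in networks~\cite{EK11}. The streaming bounds concern the largest state of a counter, whereas we need a bound on the average state. We also use crossing sequences~\cite{Hen65}, and we track the density of sets of inputs in the manner of Raz and McKenzie~\cite{RM99}.

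\subsection{Organization}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:tools} develops the content-oblivious tools, and Section~\ref{sec:coding} uses them to prove Theorem~\ref{thm:main}. Section~\ref{sec:combs} studies combs, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main-lower}.

\section{Preliminaries}\label{sec:prelim}

The network is a connected graph $G$ with $n\ge2$ nodes and $m$ edges. A node knows $n$, its input and its incident edges. We write $\log$ for $\log_2$ and $[p]$ for $\{1,\dots,p\}$.

\paragraph{Communication Model.}
We use the asynchronous model of~\cite{CGH19}. A designated root $r$ starts the protocol. From then on a node acts only upon receiving a message, and may respond with finitely many messages. Messages are nonempty bit strings. The input protocol $\pi$ is deterministic, and $\CC(\pi)$ is the largest number of bits it sends in a noiseless execution.

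\paragraph{Adversary.}
The adversary knows the inputs and everything that has happened, including past coin tosses. It delays messages by any finite amount, and it may corrupt a message by substituting any other string. It cannot create or delete messages. An execution is \emph{$\mu$-admissible} if at most a $\mu$ fraction of its messages are corrupted. For an infinite execution we require this of infinitely many prefixes.

\paragraph{Simulation, Resilience, and Overhead.}
A protocol $\Pi$ is a \emph{$\mu$-resilient simulation} of $\pi$ if in every $\mu$-admissible execution each node writes an irrevocable output, and the outputs are the nodes' transcripts in one noiseless execution of $\pi$ on the same inputs. We let $\CC(\Pi)$ be the supremum of the number of bits sent in $\mu$-admissible executions. The overhead of a scheme is the upper limit of the worst ratio $\CC(\Pi)/\CC(\pi)$ as $\CC(\pi)\to\infty$ with $n$ fixed.

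\begin{lemma}[Tree codes~\cite{Sch96}]\label{lem:tc}
For every finite alphabet there is an online encoding of its words, one code letter per input letter, into another finite alphabet, with the following property. If two words of equal length first differ in the $\ell$-th position from the end, then their encodings differ in at least $\ell/2$ positions.
\end{lemma}

We use a standard consequence. Suppose that after each letter the receiver decodes to a nearest codeword. \emph{If $f$ letters are corrupted, then at most $4f$ decodings are wrong.} Indeed, a wrong decoding ends an interval of which at least a quarter is corrupted. Choosing such intervals greedily from the end covers all wrong decodings by disjoint intervals.

\section{Content-Oblivious Tools}\label{sec:tools}

In this section and the next, at most one message is in transit at any time. Delays therefore have no effect.

\subsection{A spanning tree}

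\begin{lemma}\label{lem:tree}
There is an algorithm that ignores message contents, sends exactly four messages on each edge, and ends at $r$. After it, each node knows its parent and children in a spanning tree $\T$ rooted at $r$. Moreover, the endpoints of each edge agree that one of them is its \emph{owner} and the other its \emph{checker}. A tree edge is owned by the parent.
\end{lemma}
\begin{proof}
First run a depth-first search. A newly reached node takes the sender as its parent. It probes its unused edges one at a time, waiting for an answer on the probed edge, and then answers its parent. A waiting node that receives a message on a different edge marks that edge and answers at once. A finished node has no unused edge and is never probed. Hence each non-tree edge joins a node to an ancestor and is marked by the ancestor, which becomes its owner.

Then make a second pass from $r$. When a node is called by its parent, it probes its marked edges one at a time, calls its children one at a time, and answers its parent. A node that hears from a non-parent between its two calls learns that this edge is not in $\T$, and answers at once. All its ancestors do their probing before it is called, so by then it knows its children.
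\end{proof}

Both ends of an edge know that the fifth message on it belongs to the next stage. Below we disregard the first four.

\subsection{Logs and receipts: Description}

Both endpoints of an edge $e$ know the word $\dir(e)\in\{\ra,\la\}^*$ of the directions of all messages on $e$, where $\ra$ denotes a message from the owner.

The owner keeps a \emph{log} of $e$, which is a growing word over a fixed alphabet. It appends one \emph{message entry} whenever it sends or receives on $e$. It may also append \emph{local entries}, which use separate letters. Each message from the owner carries one tree-code letter. This letter encodes the four oldest unsent entries, or all of them if there are fewer, counting the message's own entry. The checker decodes after each such message.

To \emph{ping} is to send $\PING$, which the other side immediately answers with $\PONG$. Both messages have \emph{blank} entries. If the next message that the pinging node receives is not a $\PONG$ on that edge, it abandons what it was doing and handles the new message. We use three procedures.
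\begin{description}
\item[\textsc{Flush}] (owner). Ping until some $\PING$ carries the last entry of the log.
\item[\textsc{Reply}] (checker of a non-tree edge). If $\dir(e)$ ends with $\la$, ping once.
\item[\textsc{Publish}] (owner of a non-tree edge). Do nothing unless $\dir(e)$ ends with $\ra$ and the log has an unmatched entry. If more than three entries are unsent, \textsc{Flush}. Otherwise make an \emph{attempt}: ping $a$ times.
\end{description}
It remains to define ``unmatched'' and $a$. If a completed attempt is immediately followed in the log by two blank message entries with directions $\la\,\ra$, then these $2a+2$ entries form a \emph{receipt}. Entries outside receipts are \emph{ordinary}. An \emph{item} is a receipt or an ordinary entry. Each receipt is \emph{matched} to the last unmatched ordinary entry $y$ before it, as with brackets. The positive integer $a=O(1)$ encodes three things: the letter $y$, whether the item before $y$ is a receipt, and whether the item before the attempt is a receipt. When $\dir(e)$ ends with $\ra$, the fate of all earlier attempts is settled, so \textsc{Publish} is well defined.

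Pings occur only in these procedures, and on a non-tree edge \textsc{Flush} is called only by \textsc{Publish}.

\subsection{Logs and receipts: Analysis}

\begin{lemma}\label{lem:parse}
If all ordinary entries in the log of a non-tree edge $e$ are matched, then $\dir(e)$ determines the log.
\end{lemma}
\begin{proof}
If $\dir(e)$ is empty, so is the log. Otherwise the last item is a receipt. We read the items backwards, keeping a stack, and always knowing whether the next item is a receipt.

A receipt contributes $(\ra\la)^a\,\la\ra$ to $\dir(e)$ and is preceded by $\ra$. After deleting the last two letters, the longest alternating suffix is therefore exactly $(\ra\la)^a$. We delete it, push $a$, and learn the kind of the preceding item. For an ordinary entry we pop the value of its matching receipt. This gives the entry and the kind of the preceding item. If it is a message entry, we delete one letter of $\dir(e)$.

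Whenever the stack is empty, the unread part of the log is fully matched, so it is empty or contains a message. Hence we are finished exactly when the stack and $\dir(e)$ are both empty.
\end{proof}

\begin{lemma}\label{lem:link-cost}
In any prefix of an execution, let $Y_e$ be one plus the number of local entries of $e$, corrupted messages on $e$, and messages sent on $e$ other than $\PING$ and $\PONG$. A non-tree edge carries $O(Y_e)$ messages. A tree edge carries $O(Y_e)$ messages, plus two for each call to \textsc{Flush}.
\end{lemma}
\begin{proof}
An \emph{exchange} is an uncorrupted $\PING$ with its uncorrupted $\PONG$. Call all other messages, and all local entries, \emph{irregular}. There are $O(Y_e)$ of these.

Let $\beta$ be the maximum of $1$ and the number of unsent entries. An irregular event raises $\beta$ by at most one, and an exchange never raises it. An exchange that the owner starts with more than three unsent entries lowers $\beta$ by two, so there are $O(Y_e)$ of those. Every ping of a \textsc{Flush} except the last starts with more than three unsent entries. This proves the claim for tree edges. On a non-tree edge the first ping of each \textsc{Flush} also starts this way, so all the flushes use $O(Y_e)$ messages.

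After an attempt with no irregular message, $\dir(e)$ ends with $\la$. The next event on $e$ is then either irregular, or the checker's exchange, which completes a receipt. So $O(Y_e)$ attempts fail to become receipts. A checker's exchange outside a receipt directly follows an irregular event, a flush or a failed attempt. Altogether there are $O(Y_e)$ ordinary entries. Each receipt has constant length and is matched to a different ordinary entry.
\end{proof}

\section{The Coding Schemes}\label{sec:coding}

The following is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:coding}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for $\mu=\varepsilon_0/n$. Let the nodes know a bound $L\ge\CC(\pi)$.
\begin{enumerate}
\item There is a deterministic $\mu$-resilient simulation of $\pi$ that sends $O(L+n^2)$ messages of $O(\log n)$ bits each.
\item There is a randomized protocol that sends $O(L+n^2)$ bits in every $\mu$-admissible execution. Against any adversary, the probability that the execution is $\mu$-admissible and fails to simulate $\pi$ is $2^{-\Omega(L/n+n)}$.
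\end{enumerate}
\end{theorem}

\subsection{Turning the input protocol into a walk}

In a \emph{walk}, a token starts at $r$ and in each step crosses an edge, carrying a symbol from a fixed alphabet. The \emph{history} of a node lists the symbols it sent and received, with their edges. A node \emph{holds the token} if its history ends with a reception, or if it is $r$ and its history is empty. The holder's input and history determine its next step, or that there is none. We extend this rule arbitrarily to histories that cannot occur.

\begin{lemma}\label{lem:walk}
There is a walk of at most $2L+2n$ steps in which every node sees a symbol $\mathsf{END}$, and the histories up to the first $\mathsf{END}$ determine the transcripts of one execution of $\pi$.
\end{lemma}
\begin{proof}
Each node keeps a queue of the messages that $\pi$ told it to send, and a stack of callers. If the holder's queue is nonempty, it transmits the first message bit by bit, and the receiver returns the token after each bit but the last, which is flagged. The receiver then pushes the sender on its stack, hands the message to $\pi$, and keeps the token. A holder with an empty queue pops a caller and returns the token to it.

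A queue grows only when its node is called, and is empty when the node returns. So when $r$ holds the token with no message and no caller, an execution of $\pi$ is complete. It took two steps per bit. Now $r$ sends $\mathsf{END}$ around $\T$.
\end{proof}

\subsection{The deterministic scheme: Description}

The nodes first run Lemma~\ref{lem:tree}. Each node then keeps a stack of \emph{chunks}, initially empty, whose number is its \emph{height}. A chunk is a list of \emph{events}. An event consists of an edge, the serial number of a message on that edge, and a symbol. The events in the stack form the node's current history in the walk. The state of the network is \emph{consistent} if all heights are equal and the two endpoints of each edge hold the same events of that edge.

The log entry of a message is the symbol that the owner records for it, or blank if it records no event. When the owner removes an event of $e$, it logs a local entry ``delete''. On a tree edge it also logs ``up'' or ``down'' for each chunk it adds or removes. The log thus determines the owner's events of $e$ and, for a tree edge, its height.

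Let $R=100\lceil L/n+n\rceil$. The root runs $2R$ \emph{epochs} of Algorithm~\ref{alg:epoch}. In a \emph{tour}, a message $\TOUR_j$ with $O(1)$ bits of data travels around $\T$ in depth-first order. A node performs the action of tour $j$ when it receives $\TOUR_j$ from its parent, and $r$ does so when it launches the tour. Forwarding depends only on the message and the edge on which it arrived. When $r$ receives $\TOUR_j$ from its last child, it proceeds to whatever follows tour $j$. A message $\HOME$ is forwarded up to $r$, where it ends the epoch.

A malformed message, a $\TOUR_j$ on a non-tree edge, and an unexpected $\PONG$ are all treated as $\HOME$. A missing tree-code letter is replaced by a fixed one.

\begin{algorithm}[ht]
\caption{One epoch}\label{alg:epoch}
\begin{description}
\item[Tour 1.] Run \textsc{Reply} on each non-tree edge that you check.
\item[Tour 2.] Run \textsc{Flush} on each tree edge that you own, and \textsc{Publish} on each non-tree edge that you own.
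\item[Tour 3.] Estimate the log of each edge $e$ that you check. Use Lemma~\ref{lem:parse} if $e\notin\T$ and $\dir(e)$ does not end with $\la$. Otherwise use the latest tree-code decoding. Compare the owner's events of $e$ with yours, and for $e\in\T$ compare the heights. The tour reports to $r$ whether all comparisons succeeded.
\item[Tour 4.] The root announces $\GO$ if they did, and $\BACK$ otherwise. On $\GO$, add an empty chunk. On $\BACK$, the root removes one chunk if it has any. Every other node is told how many chunks its parent removed, and removes chunks while it is higher than its parent's new height, but at most two. After $\BACK$ the epoch ends.
\item[Tour 5.] The tour stops at the first node that has a chunk and holds the token. This node \emph{moves} with counter $1$. If there is no such node, the epoch ends.
\item[Walk.] To move with counter $t$, send $\WALK(\sigma,t)$, where $\sigma$ and the edge are given by your next step, and record the event in your top chunk. If there is no next step, act as on $\HOME$. A node that receives $\WALK(\sigma,t)$, has a chunk and does not hold the token records the event, and if $t<n$ it moves with counter $t+1$. A receiver that does not move acts as on $\HOME$.
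\end{description}
\end{algorithm}

When a node begins the action of tour 1 for the $R$-th time, it outputs the transcript given by its history up to the first $\mathsf{END}$.

\subsection{The deterministic scheme: Analysis}

Cut the execution into \emph{segments} at the start of each epoch and at each corrupted message. With $f$ corruptions there are at most $2R+f$ segments. Within a segment the tours occur in increasing order, followed by at most one walk and one trip to $r$. In particular, each node begins each action at most once per segment.

\begin{lemma}\label{lem:messages}
There is an absolute constant $c$ such that a prefix with $f$ corruptions has at most $cn(R+f)$ messages.
\end{lemma}
\begin{proof}
Each segment has $O(n)$ messages of types $\TOUR_j$, $\WALK$ and $\HOME$. It also has $O(n)$ entries ``up'' and ``down'', and $O(n)$ flushes of tree edges. Each ``delete'' is charged to the recording of the deleted event. Hence $\sum_eY_e=O(n(R+f)+m)$. The claim follows from Lemmas~\ref{lem:tree} and~\ref{lem:link-cost}, as $m\le nR$.
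\end{proof}

Take $\varepsilon_0=1/(201c)$. A prefix with at most a $\mu$ fraction of corruptions has $f\le(R+f)/201$. So every admissible execution is finite, has $f\le R/200$, and sends $O(L+n^2)$ messages.

\begin{lemma}\label{lem:consistent}
In a consistent state, the stacks record a prefix of the true walk.
\end{lemma}
\begin{proof}
Order the recorded messages by the time they were sent. Each stack lists its events in this order. Suppose the first $j$ messages are the first $j$ true steps. The sender of the next message held the token and took its prescribed step, according to the events below that message in its stack. By consistency these events are its true history after $j$ steps. So the next message is step $j+1$.
\end{proof}

An epoch is \emph{clean} if it contains no corruption and no wrong tree-code decoding. At most $5f$ epochs are not clean, and they contain at most $6f$ segments.

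\begin{lemma}\label{lem:verdict}
In a clean epoch the root announces $\GO$ if and only if the state is consistent, and each node learns its parent's height.
\end{lemma}
\begin{proof}
The stacks do not change during tours 1--3. On a tree edge, \textsc{Flush} sends all earlier entries, and they are decoded correctly. On a non-tree edge, $\dir(e)$ does not end with $\la$ after tour 1. If \textsc{Publish} then pings, it sends all earlier entries and leaves $\dir(e)$ ending with $\la$, so the checker uses a correct decoding. If it does not ping, the log has no unmatched entry and Lemma~\ref{lem:parse} applies.
\end{proof}

Call level $j$ of the stacks \emph{certified} if it was created in a clean epoch and no node has changed its first $j$ chunks since that epoch ended.

\begin{lemma}\label{lem:progress}
In an admissible execution every node outputs, and at that moment at least $R/2$ levels are certified.
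\end{lemma}
\begin{proof}
Let $Z$ be the number of certified levels, $P$ the highest of them (or $0$), and $M$ the largest height. All heights are at least $P$, and the first $P$ chunks form a consistent state. Put $\Phi=3Z-2M$, so $\Phi\le Z$.

A clean $\GO$ epoch raises $Z$ and $M$ by one. In a clean $\BACK$ epoch the state is inconsistent, so $M>P$. Let $h$ be the root's new height. By induction down $\T$, all new heights lie between $\min(P,h)$ and $\max(M-2,h)$. If $h\ge P$, then $Z$ is unchanged and $M$ drops, since $h<M$. Otherwise $h=P-1$, so $Z$ drops by at most one and $M$ by two. Hence each clean epoch raises $\Phi$ by at least one.

In any segment a node adds at most one chunk, removes at most two, and records events only in its top chunk. So $Z$ drops by at most three, $M$ grows by at most one, and $\Phi$ drops by at most $11$.

Every node acts in tour 1 of each of the at least $2R-f$ uncorrupted epochs, so it outputs. By then $R$ segments, and hence at least $R-f$ epochs, have begun. At least $R-6f-1$ clean epochs are complete. Therefore $Z\ge\Phi\ge R-12(6f+1)\ge R/2$.
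\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}, part 1]
Consider the moment a node outputs. By Lemma~\ref{lem:consistent}, the first $P$ chunks record a prefix of the true walk. Each certified level contains $n$ steps or reaches the end of the walk. Since $Rn/2\ge2L+2n$, the prefix is the entire walk, and the output is correct. Messages have $O(1)$ bits apart from the counter.
\end{proof}

\subsection{The randomized scheme}

\begin{proof}[Proof of Theorem~\ref{thm:coding}, part 2]
Remove the counter. Instead, the receiver of a $\WALK$ message tosses a coin and stops the walk with probability $1/n$. It also stops whenever the total number of $\WALK$ messages it has received becomes a multiple of $100n$; call this a \emph{forced} stop.

A segment contains at most one stop, so at most $100n(2R+f)+100n^2$ messages are received as $\WALK$. Thus Lemma~\ref{lem:messages} holds for every outcome of the coins, with a larger $c$, and we decrease $\varepsilon_0$ accordingly. Lemmas~\ref{lem:consistent}--\ref{lem:progress} are unchanged.

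We apply the Chernoff bound twice. First, except with probability $2^{-\Omega(R)}$, any execution with $4nR$ tosses has more than $3R$ stops. An admissible execution has at most $3R$ segments. So it has fewer than $4nR$ tosses, and at most $R/25$ forced stops. Second, regard each epoch as having its own sequence of coins, and call it \emph{short} if one of the first $\lfloor n/10\rfloor$ says stop. These events are independent and have probability at most $1/10$. Except with probability $2^{-\Omega(R)}$, at most $R/4$ of the $2R$ epochs are short.

When a node outputs, at least $R/2-R/4-R/25\ge R/5$ certified levels therefore contain at least $n/10$ steps or reach the end of the walk. Since $Rn/50\ge2L+2n$, we conclude as before.
\end{proof}

\section{Counting on Paths and Combs}\label{sec:combs}

For the rest of the paper $n$ is sufficiently large, and
\[
s=\lceil\log\log n\rceil,\qquad \theta=s^{26}/\log n .
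\]

\subsection{Counting on a path}

A \emph{code} of length $p$ is a sequence $q=(q_1,\dots,q_p)$ of finitely supported measures on $[0,p]$, each of mass at most one. A \emph{counter} is a real sequence $0=\varphi_0\le\dots\le\varphi_p\le p$. Its \emph{cost} is
\[
h_q(\varphi)=\frac1p\sum_{i=1}^p\ln\frac1{q_i(\varphi_i)}.
\]
We find a set of half the positions such that any cheap counter that counts all of them must count almost to $p$.

\begin{lemma}\label{lem:path}
There is an even integer $p_0\le n^{1/s^3}$ with the following property. For every multiple $p\le n$ of $p_0$ and every family of at most $n$ codes of length $p$, there is a set $x\subseteq[p]$ of size $p/2$ such that every code $q$ in the family and every counter $\varphi$ satisfy
\[
\frac2p\sum_{i\in x}\min(1,\varphi_i-\varphi_{i-1})\le\frac{\varphi_p}p+s^{-3}+\theta\,h_q(\varphi).
\]
\end{lemma}
\begin{proof}
Let $J$ be the largest even integer with $J^2\le\log n/s^9$. Put
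\[
\alpha=1/J,\quad A=s^4J^2,\quad \kappa=2s^{12},\quad \tau=1/\lceil\log n\rceil,\quad b=2\tau^{-4},\quad p_0=\kappa b^A .
\]
Since $A\le\log n/s^5$ and $\log b\le4s+1$, we have $p_0\le n^{1/s^3}$. Inner products and norms refer to the uniform probability measure on $[p]$. We consider only counters of finite cost.

\emph{A random density.} For $0\le j\le A$, split $[p]$ into $M_j$ consecutive \emph{$j$-blocks} of length $\kappa b^{A-j}$, so that $M_j\ge b^j$. Let $\rho_0=1/2$. The function $\rho_{j-1}$ will be constant on each $j$-block. If its value there is $0$ or $1$, keep it. Otherwise choose an independent random sign, add $\pm\alpha$ on the first half of the block and add the opposite on the second half. This defines $\rho_j$, whose mean is $1/2$. Write $\xi_j=\rho_j-\rho_{j-1}$.

At each position we have a simple random walk with expected absorption time $J^2/4$. By two applications of Markov's inequality, with probability at least $3/4$,
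\begin{equation}\label{eq:absorb}
\rho_A\in\{0,1\}\text{ on all but an $s^{-4}$ fraction of $[p]$.}
\end{equation}

\emph{Slopes.} Consider a code $q$, a counter $\varphi$ and a shift $u\in[b^A]$. The \emph{$j$-cuts} are the $\kappa M_j$ positions congruent to $u$ modulo $b^{A-j}$. They split $[p]$, viewed as a cycle, into \emph{$j$-cells}, each ending at a cut. The \emph{slope} of a cell is the average of $\varphi_i-\varphi_{i-1}$ over it. On each $j$-cell let $G_j$ be the minimum of $1$ and the slope, and put $g_j=G_j-G_{j-1}$. By concavity, $g_j$ has nonpositive mean on every $(j-1)$-cell. Hence $\|1-G_j\|^2\ge\|1-G_{j-1}\|^2+\|g_j\|^2$, and
\begin{equation}\label{eq:energy}
\sum_{j=1}^A\|g_j\|^2\le1 .
\end{equation}

\emph{A union bound.} Let $\eta_j=\tau b^{A-j}$, and let $I_j(y)$ be the interval $[t\eta_j,(t+1)\eta_j)$, with $t$ an integer, that contains $y$. For $j\ge1$ define
\[
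C_j=\sum_{i\text{ a $j$-cut}}\ln\frac{q_i(I_{j-1}(\varphi_i))}{q_i(I_j(\varphi_i))}.
\]
The \emph{$j$-description} of $(q,\varphi,u)$ consists of $q$, $u$, $I_j(\varphi_p)$, and $I_j(\varphi_i)$ for all $j$-cuts $i$. It determines $C_j$. It also determines the slopes of all $j$-cells and $(j-1)$-cells up to $2\tau$, and hence a function $\hat g_j$ with $|\hat g_j-g_j|\le4\tau$.

We bound the sum of $e^{-C_j}$ over all $j$-descriptions. There are at most $n^4$ choices of $q$, $u$ and $I_j(\varphi_p)$. The coarser intervals $I_{j-1}(\varphi_i)$ form a monotone sequence, for which there are at most $(n+1)^v$ choices, where $v=p/\eta_{j-1}=\kappa M_j/(\tau b)$. Given these, the sum of $e^{-C_j}$ over the finer intervals is at most one. The total is at most $(n+1)^{v+4}\le e^{M_j/A}/n$.

Fix a description and condition on $\rho_{j-1}$. Then $\langle\xi_j,\hat g_j\rangle$ is a linear combination of independent signs, whose squared coefficients sum to at most $\alpha^2\|\hat g_j\|^2/M_j$. By Hoeffding's inequality,
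\begin{equation}\label{eq:corr}
\langle\xi_j,\hat g_j\rangle\le\alpha\|\hat g_j\|\sqrt{2C_j/M_j+2/A}
\end{equation}
fails with probability at most $e^{-C_j-M_j/A}$. So with probability at least $1-A/n$ it holds for all $j$ and all descriptions.

Fix signs for which both this and~\eqref{eq:absorb} hold. Let $x$ be a set of size $p/2$ that contains $\{\rho_A=1\}$ and avoids $\{\rho_A=0\}$. It exists because $\rho_A$ has mean $1/2$.

\emph{The inequality.} Let $q,\varphi$ be given and put $h=h_q(\varphi)$. For a uniform shift, each position is a $j$-cut with probability $\kappa M_j/p$. The logarithms telescope over $j$, so some shift satisfies $\sum_jC_j/M_j\le\kappa h$. For this shift write
\[
\langle\rho_A,G_A\rangle-\langle\rho_0,G_0\rangle
=\sum_{j=1}^A\langle\rho_{j-1},g_j\rangle+\sum_{j=1}^A\langle\xi_j,G_{j-1}\rangle+\sum_{j=1}^A\langle\xi_j,g_j\rangle .
\]

For the first sum, let $\bar\rho$ equal, on each $(j-1)$-cell, the value of $\rho_{j-1}$ at the cell's last position. Then $\langle\bar\rho,g_j\rangle\le0$. For $i\le j-1$, the function $\xi_i$ is nonconstant on at most a $2b^{i-j+1}/\kappa$ fraction of these cells. Thus
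\[
\|\rho_{j-1}-\bar\rho\|\le\sum_{i\le j-1}2\alpha\sqrt{2b^{i-j+1}/\kappa}\le4\alpha/\sqrt\kappa .
\]
By~\eqref{eq:energy} and Cauchy--Schwarz, the first sum is at most $4\alpha\sqrt{A/\kappa}\le4s^{-4}$.

For the second sum, $\xi_j$ has mean zero on each $j$-block, and $G_{j-1}$ is nonconstant on at most a $\kappa/b$ fraction of them. So this sum is at most $\alpha A\kappa/b\le s^{-4}$.

For the third sum, $\sum_j\|\hat g_j\|^2\le2+32\tau^2A\le3$. By~\eqref{eq:corr} and Cauchy--Schwarz, the sum is at most
\[
4\alpha\tau A+\alpha\sqrt{6\kappa h+6}\le 2s^{-4}+2s^4\alpha^2\kappa h=2s^{-4}+O(s^{25}h/\log n).
\]

Finally, $\langle\rho_0,G_0\rangle\le\varphi_p/(2p)$ and $G_A(i)=\min(1,\varphi_i-\varphi_{i-1})$. By~\eqref{eq:absorb}, $\langle\mathbf 1_x,G_A\rangle\le\langle\rho_A,G_A\rangle+s^{-4}$. Adding the bounds and multiplying by two proves the lemma.
\end{proof}

\subsection{Pasting on a comb}

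\begin{definition}[Comb]
Fix an even $p$. A $0$-comb is a single node, called a \emph{leaf}. A $j$-comb consists of a path, rooted at its top, made of $p$ \emph{stretches} of $(p/2)^{j-1}$ nodes each. A $(j-1)$-comb hangs from the lowest node of each stretch.

A \emph{selection} of a $0$-comb is its leaf. A selection of a $j$-comb consists of its path, together with selections of exactly $p/2$ of the hanging combs.
\end{definition}

A $d$-comb has $p^d$ leaves, at most $3p^d$ nodes, and degrees at most three. A selection has $\ell=(p/2)^d$ leaves. For each $j\in[d]$, it has exactly $2\ell$ nodes on the paths of $j$-combs.

Suppose that each selection $S$ comes with a \emph{label} $\lambda_S(v)$ for every node $v$ of the comb, taken from one prefix-free set of bit strings, and with a set of \emph{marked} leaves. A \emph{collage} assigns a selection $S_v$ to each node $v$, so that $\lambda_{S_v}(w)=\lambda_{S_w}(w)$ whenever $w$ is a child of $v$. Its \emph{value} is the number of leaves $v$ that are marked by $S_v$.

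\begin{lemma}\label{lem:paste}
Let $1\le d\le4s^2$, and let $p$ be a multiple of $p_0$ with $p^d\le n$. Suppose that every selection $S$ marks at least $0.9\ell$ of its leaves and has $\sum_{v\in S}|\lambda_S(v)|\le\ell/(2\theta)$. Then some collage has value at least $p^d/2$.
\end{lemma}
\begin{proof}
For a label $\lambda$ that occurs at $v$, let $F_v(\lambda)$ be the largest value of a collage on the subtree of $v$ with $\lambda_{S_v}(v)=\lambda$. Write $F_v^S=F_v(\lambda_S(v))$. Assigning $S$ to $v$ shows that $F_v^S\ge\sum_wF_w^S$, where $w$ ranges over the children of $v$. It also shows that $F_v^S=1$ for a leaf marked by $S$.

Consider the path of a $j$-comb, and number its stretches from the bottom. For $t\le(p/2)^{j-1}$ let $v_{i,t}$ be the $t$-th node of stretch $i$. Define a code $q^t$ as follows: for each label $\lambda$ occurring at $v_{i,t}$, the measure $q_i^t$ puts mass $2^{-|\lambda|}$ on $F_{v_{i,t}}(\lambda)/p^{j-1}$. The total mass is at most one by Kraft's inequality. Lemma~\ref{lem:path}, applied to these codes, chooses half of the stretches. Making this choice on every path defines a selection $S$.

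On each such path and for each $t$, the values $\varphi_i=F^S_{v_{i,t}}/p^{j-1}$ form a counter. Its cost is at most the average of $|\lambda_S(v_{i,t})|$ over $i$. If $w$ is the root of the $i$-th hanging comb, then $\min(1,\varphi_i-\varphi_{i-1})\ge F_w^S/p^{j-1}$.

Let $y_j$ be the average of $F_w^S/p^j$ over the roots $w$ of the $j$-combs in $S$, and let $c_j$ be the total length of the labels $\lambda_S$ on their paths. Averaging Lemma~\ref{lem:path} over $t$ and over these combs gives $y_{j-1}\le y_j+s^{-3}+\theta c_j/(2\ell)$. Since $y_0\ge0.9$, we get $y_d\ge0.9-4/s-1/4\ge1/2$.
\end{proof}

\section{A Lower Bound for Deterministic Coding Schemes}\label{sec:lower}

We prove the following tradeoff, which implies Theorem~\ref{thm:main-lower}.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and $\mu=\varepsilon/n$, where $1/\log n\le\varepsilon\le1$. There is an $n$-node tree, and protocols $\pi$ on it with arbitrarily large $\CC(\pi)$, such that every deterministic $\mu$-resilient simulation $\Pi$ of $\pi$ satisfies
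\[
\CC(\Pi)\ge\frac{\varepsilon\log n}{(\log\log n)^{36}}\cdot\CC(\pi).
\]
\end{theorem}

The simulation may depend on the tree and on $\pi$ in any way. It may use messages of any length and keep many of them in transit.

\subsection{The network and the protocol}

Let $k$ be the power of two in $[s^4/\varepsilon,2s^4/\varepsilon)$, so $\log k\le2s$. Put
\[
N=\frac n{4s},\quad a_i=Nk^{i-2s},\quad H=\frac1{20\theta},\quad Q=2^{5s^2},\quad D=Q^{10},\quad B=100s^2,\quad \Lambda=nQ^3.
\]
Note that $2^B=D^2$ and $Q=n^{o(1)}$. For $i\in[s]$ let $d_i=(2s-i)\log k<4s^2$, and let $p_i$ be the largest multiple of $p_0$ with $p_i^{d_i}\le N$. Since $p_0\le n^{1/s^3}$, we have $p_i^{d_i}=(1-o(1))N$. Let $W_i$ be the $d_i$-comb with parameter $p_i$. Its selections have $\ell_i=(1-o(1))a_i\ge n/Q$ leaves.

The network consists of $r$, joined to the roots of $W_1,\dots,W_s$ and to enough extra nodes to make $n$ in total. Below, ``leaf'' always means a leaf of a comb.

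Fix an integer $T\ge n^3$. A \emph{key} is a $B$-bit string. The root has no input. The input of every other node is a table with a $B$-bit \emph{entry} for each list of at most $T+n^2$ keys. The protocol $\pi$ is a sequence of \emph{sweeps}. In a sweep, $r$ sends its current key $K$, initially $0$, through a subtree in depth-first order. Each visited node appends $K$ to its list of keys and reads the entry of this list. It returns to its parent the XOR of this entry and the values returned to it. The XOR of the values returned to $r$ is the next key. The subtree is chosen as follows.
\begin{itemize}
\item If $K\equiv0\pmod{s+1}$, all nodes are visited.
\item If $K\equiv i$ with $i\in[s]$, the sweep enters only $W_i$. It follows every path that it enters to the end. It enters the comb hanging from a stretch exactly when the first bits of the entries read on that stretch have odd parity.
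\end{itemize}
The \emph{work} of a sweep is the number of nodes other than $r$ that it visits. After every $n^2$ sweeps, $r$ collects their total work, using $O(n\log n)$ bits, and halts if the work so far is at least $T$. Thus $T\le\CC(\pi)=O(BT)$. Each input has a unique execution.

Fix a deterministic $\mu$-resilient simulation $\Pi$. We construct an input and an expensive execution together. All the sweeps that we consider occur before the work reaches $T$.

\subsection{Configurations}

A \emph{delivery} is a directed edge together with a string.

\begin{definition}[Configuration]
A configuration consists of a finite sequence of deliveries, some of them designated as \emph{forged}, a nonempty set $X_v$ of inputs for each $v\ne r$, a number $t$, and a set of \emph{free} leaves visited in sweep $t$. We require the following.
\begin{enumerate}
\item On every input in $\prod_vX_v$, the sequence is a partial execution of $\Pi$. Each link delivers in the order of sending, and only forged deliveries may differ from what was sent.
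\item On all inputs in $\prod_vX_v$, the first $t$ sweeps of $\pi$ visit the same nodes and read the same values, except for the entries read by the free leaves in sweep $t$.
\end{enumerate}
\end{definition}

The \emph{view} of a node is the subsequence of deliveries on its edges. Condition 1 is a conjunction of conditions, each involving the input and the view of one node.

Each node $v\ne r$ also has an \emph{anchor}, which is a prefix of its list of keys and is initially empty. The \emph{subtable} at a list consists of the entries of that list and its extensions. We maintain that distinct members of $X_v$ have distinct subtables at the anchor. If they form a $2^{-\delta_v}$ fraction of all possible subtables, we call $\delta_v$ the \emph{deficiency} of $v$. Let $\Delta=\sum_v\delta_v$.

An entry of this subtable is \emph{fresh} if, for a uniform member of $X_v$, it is within total variation distance $1/\log n$ of uniform. By subadditivity of entropy and Pinsker's inequality,
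\begin{equation}\label{eq:fresh}
\text{at most $\delta_v\log^2n$ entries of the subtable are not fresh.}
\end{equation}
A value of an entry is \emph{available} if its probability is at least $2^{-B-1}$. Every entry has an available value. For a fresh entry, all but a $2/\log n$ fraction of the values are available. To \emph{fix} an entry is to restrict $X_v$ to one available value. This raises $\delta_v$ by at most $B+1$.

A configuration is \emph{open} if it has a single free leaf, the \emph{pivot}, whose entry is fresh and whose deficiency is at most $D$, and if some other leaf has deficiency at most $2D$. The last condition is automatic when $\Delta\le2\Lambda$, since $2\Lambda/D=o(N)$. By fixing the pivot's entry we can choose the next key among at least $2^B/(2s)$ keys in any given residue class modulo $s+1$.

\begin{lemma}[Steering a sweep]\label{lem:sweep}
Consider an open configuration with $\Delta\le2\Lambda$ and a selection $S$ of $W_i$. By fixing the pivot's entry and entries of the next sweep, we can add a sweep of $W_i$ with work at most $8s^2a_i$. Its free leaves include all but $\ell_i/(20k)$ of the leaves of $S$, and each free leaf has a fresh entry and deficiency at most $D$.
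\end{lemma}
\begin{proof}
For a key $K$, call a node \emph{bad} if it is the pivot, if its deficiency exceeds $D$, or if the entry it would read on receiving $K$ is not fresh. By~\eqref{eq:fresh} and averaging, we can choose $K\equiv i$ with at most
\[
1+2\Lambda/D+4s\Lambda\log^2n/2^B\le3n/Q^7
\]
bad nodes. Fix the entries on the visited paths from the top down. On a stretch that contains a node which is not bad, either parity can be obtained, and we follow $S$.

The visited set then differs from $S$ only inside combs that hang from entirely bad stretches. Such a comb is at most $3\cdot2^{d_i}\le Q$ times as large as its stretch. So the difference and the bad nodes together number at most $4n/Q^6\le\ell_i/(20k)$. The work is at most $(2d_i+2)\ell_i\le8s^2a_i$. Let the visited leaves of $S$ that are not bad be free, and fix the entries of the other visited leaves.
\end{proof}

\begin{lemma}[Refreshing]\label{lem:refresh}
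From an open configuration with $\Delta>\Lambda$, one sweep of all nodes leads to an open configuration with the same deliveries and total deficiency at most $\Delta/2$.
\end{lemma}
\begin{proof}
Let $u$ be the pivot and $u'$ another leaf with $\delta_{u'}\le2D$. Let $\delta_v^K$ be the deficiency of the projection of $X_v$ to the subtable at $v$'s list extended by $K$. These subtables are disjoint, and a set is contained in the product of its projections, so $\sum_K\delta_v^K\le\delta_v$. By Markov's inequality we can fix $u$'s entry to obtain a key $K\equiv0$ with
\[
\sum_{v\ne u}\delta_v^K\le6s\Delta/2^B\qquad\text{and}\qquad\delta_{u'}^K\le12s/D .
\]
Move every anchor to the new list, keeping one input for each projection. Projection never raises the deficiency. Fix the new entries of all nodes except $u'$, which becomes the pivot. Its entry is fresh by~\eqref{eq:fresh}, and now $\delta_u\le D+2B+2\le2D$. The total is at most $6s\Delta/2^B+2D+n(B+1)\le\Delta/2$.
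\end{proof}

Our construction proceeds in \emph{phases}, during which the anchors do not move. Let $X_v^0$ be the set $X_v$ at the start of the current phase. The adversary cannot create messages, so it can impersonate a leaf only if that leaf really sends enough of them. Accordingly, a delivery is \emph{safe} if its sender is not a leaf, or if it is a leaf $v$ that has an undelivered message on every input in $X_v^0$, given the strings delivered to $v$ so far. We will maintain the reserve
\begin{equation}\label{eq:reserve}
\#\text{forged deliveries}\le\mu\cdot\#\text{deliveries}-n .
\end{equation}

\begin{lemma}[Delivering]\label{lem:deliver}
Suppose that at most a $\mu$ fraction of the deliveries are forged, and that some free leaf has a fresh entry. Then we can append an unforged delivery of some string $z$, shrinking only the sender's set and raising its deficiency by at most $5|z|$. The delivery can be chosen safe if~\eqref{eq:reserve} holds and the current phase has fewer than $n$ deliveries, all of them safe.
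\end{lemma}
\begin{proof}
An undelivered message of $r$ can be delivered at no cost. Suppose that a node $v\ne r$ has an undelivered message on at least half of $X_v$. It has at most three edges, and $\sum_z4^{-|z|}=1$ over nonempty strings. So for some edge and some $z$, the oldest undelivered message on that edge is $z$ on at least a $4^{-|z|}/6$ fraction of $X_v$. Restrict to these inputs and deliver $z$.

If neither step is possible, choose for each node an input in $X_v$ on which it has no undelivered message. On these inputs the sequence is a complete admissible execution.

For the last claim, allow the second step at a leaf only if it is safe. If no step is allowed, every leaf $v$ has an input in $X_v^0$ with no undelivered message, and we choose that input for it. Regard all deliveries from leaves in this phase as corrupted. By safety, each of them replaces a message that was really sent. By~\eqref{eq:reserve}, we again have a complete admissible execution.

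In both cases every node has written its output. Let $u$ be a free leaf with a fresh entry and $w$ its parent. Take two inputs in $\prod_vX_v$ that give $w$ the input chosen above, and that differ in $u$'s entry. On both, $w$ has already written the same output, and both executions can be completed with no further corruption. But in $\pi$ the node $w$ receives different values from $u$. This contradicts resilience.
\end{proof}

\subsection{Forcing an expensive phase}

A \emph{level-$i$ play} with a selection $S$ of $W_i$ leads from one open configuration to another. It is defined recursively.
\begin{itemize}
\item For $i=1$, apply Lemma~\ref{lem:sweep} to $S$. Append safe deliveries until exactly one free leaf has had no message delivered from it in this play. Fix the other free leaves, so that this one becomes the pivot.
\item For $i>1$, perform $k$ \emph{rounds}. In each round apply Lemma~\ref{lem:sweep} to the same $S$, fix all free leaves but one, and perform a level-$(i-1)$ play with any selection.
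\end{itemize}
By induction, using $ka_{i-1}=a_i$, a level-$i$ play has work at most $8iks^2a_i$. A level-$s$ play has at most $k^s$ sweeps, so its fixing of entries adds at most $(B+1)(k^s+1)\le Q$ to each deficiency. The \emph{cost} of a sequence of deliveries is the total length of the unforged ones.

\begin{lemma}\label{lem:phase}
From an open configuration with $\Delta\le\Lambda$ that satisfies~\eqref{eq:reserve}, we can reach another open configuration that satisfies~\eqref{eq:reserve}. The added work is at most $8ks^3a_s$, the added cost $c$ is at least $Ha_s/4$, and $\Delta$ grows by at most $5c+nQ$.
\end{lemma}
\begin{proof}
Start a phase, and consider all ways of carrying out a level-$s$ play. As long as the cost of the phase is below $n$, we have $\Delta\le2\Lambda$, so Lemmas~\ref{lem:sweep} and~\ref{lem:deliver} apply.

Suppose that in some way of playing the cost reaches $n$. This happens inside a level-1 play, while some free leaf still has its original set. Make it the pivot, fix the others, and end the phase. The last delivery affected only one node, so other leaves of deficiency at most $2D$ remain. Since $n\ge Ha_s$, we are done. We may therefore assume that the cost never reaches $n$, so that every play can be completed.

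Call a level-$i$ play \emph{expensive} if its cost is at least $(1-1/s)^iHa_i$. We show by induction on $i$ that either the lemma holds, or the following holds in every configuration in which a level-$i$ play is due to begin.
\begin{quote}
$(*_i)$ Either some level-$i$ play is expensive, or for every selection $S$ of $W_i$ there is a level-$i$ play $P_S$ of cost below $Ha_i$ in which at least $0.9\ell_i$ leaves of $S$ have at least $s^{i-1}$ messages delivered from each of them.
\end{quote}
For $i=1$ this follows from the definition of a play.

\emph{Choosing the play.} Let $i>1$ and fix $S$. We choose the sub-play of each round. If an expensive one exists, take it. Otherwise call the round \emph{cheap}, and consider the plays $P_{S'}$ given by $(*_{i-1})$. For $v\in W_{i-1}$, let $\lambda_{S'}(v)$ encode the deliveries of $P_{S'}$ on the edge from $v$ to its parent, with their directions. If they have $z$ bits in total, a prefix-free encoding needs at most $4z+1$ bits. Hence
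\[
\sum_{v\in S'}|\lambda_{S'}(v)|\le4Ha_{i-1}+|S'|\le\ell_{i-1}/(2\theta).
\]
Let $S'$ mark the leaves with at least $s^{i-2}$ delivered messages. Lemma~\ref{lem:paste} gives a collage of value at least $N/3$. In this round we use the play $P^*$ whose selection the collage assigns to the root of $W_{i-1}$.

\emph{The attack.} In a cheap round, let $\mathcal C$ be the configuration just after Lemma~\ref{lem:sweep} was applied to $S$. Suppose that some free leaf $u$ of $\mathcal C$ has at most $\mu s^{i-2}N/3$ messages delivered from it in $P^*$. We show that the lemma then holds.

Give each node of $W_{i-1}$ its view from the play that the collage assigns to it. Give every other node its view from $P^*$. Adjacent nodes agree on the deliveries on their common edge. Two linear orders that agree on their common elements have a common extension. As the network is a tree, adding one node at a time merges all the views into a single sequence. Append it to the deliveries of $\mathcal C$, and designate the new deliveries from $u$ as forged.

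For $v\ne u$, let $X_v$ be its set at the end of the play from which its view was taken. Let $X_u$ be its set in $\mathcal C$. Condition 1 holds at $u$ because its deliveries were safe, and at the other nodes because they see their own plays. Reset $t$ to its value in $\mathcal C$. All sets are contained in those of $\mathcal C$, and all free leaves of $\mathcal C$ except $u$ are fixed. So condition 2 holds with $u$ as the only free leaf. Its entry is fresh and $\delta_u\le D$, as in $\mathcal C$. Some other leaf of $W_i$ has deficiency at most $D$, since $\Delta\le2\Lambda$ at the end of $P^*$. The configuration is therefore open.

The marked leaves of the collage contribute at least $s^{i-2}N/3$ new unforged deliveries. So~\eqref{eq:reserve} is preserved, and the cost is at least $N/3\ge Ha_s$. The work is that of a partial play. Each deficiency has grown by at most $Q$ plus five times the cost of the node's own deliveries in the phase. Thus the lemma holds.

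\emph{No attack.} We may now assume that in every cheap round, each free leaf of $\mathcal C$ has more than $\mu s^{i-2}N/3$ delivered messages. If at most $k/s$ rounds are cheap, our play costs at least $(1-1/s)k\cdot(1-1/s)^{i-1}Ha_{i-1}$, so it is expensive. Otherwise, consider the leaves of $S$ that are free in all $k$ rounds. There are at least $0.95\ell_i$ of them, and the number of messages delivered from each exceeds
\[
\frac ks\cdot\frac{\mu s^{i-2}N}3=\frac{k\varepsilon}{12s^2}\,s^{i-2}\ge s^{i-1}.
\]
A play that is not expensive costs less than $Ha_i$. This proves $(*_i)$.

For $i=s$ the second alternative is impossible, since $0.9\ell_ss^{s-1}>Ha_s$. So there is an expensive level-$s$ play, and $(1-1/s)^s\ge1/4$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with no deliveries and all inputs, and fix all entries of the first sweep except that of one leaf. This is an open configuration with $\Delta\le nQ$. Whenever $\Delta>\Lambda$ between phases, apply Lemma~\ref{lem:refresh}. Otherwise run a phase.

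The first $\lceil n/\mu\rceil$ phases build the reserve. Each applies Lemma~\ref{lem:sweep} to a selection of $W_1$, appends one delivery by the first part of Lemma~\ref{lem:deliver}, and fixes all free leaves except one that was not the sender. The result is again open. After these phases~\eqref{eq:reserve} holds, and all later phases use Lemma~\ref{lem:phase}. We stop after the first phase or refresh that brings the work to at least $T/2$. Each of them has work at most $n$, so the work stays below $T$.

Let $C$ be the total cost, and let $O_n(1)$ denote quantities bounded independently of $T$. The work of the phases is at most $32ks^3C/H+O_n(1)$. A later phase has cost $c\ge n/Q$, so it raises $\Delta$ by at most $2Q^2c$. An initial phase of cost $c$ raises $\Delta$ by at most $5c+nQ$. A refresh has work at most $n$ and lowers $\Delta$ by at least $\Lambda/2$. So the work of the refreshes is at most $4C/Q+O_n(1)$. Altogether,
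\[
\frac T2\le O\Big(\frac{s^{33}}{\varepsilon\log n}\Big)\cdot C+O_n(1).
\]

Choose any input in $\prod_vX_v$ and complete the execution with no further corruption. It is admissible and sends at least $C$ bits. Since $\CC(\pi)=O(s^2T)$, for all sufficiently large $T$ we obtain $\CC(\Pi)/\CC(\pi)=\Omega(\varepsilon\log n/s^{35})$, which proves the theorem.
\end{proof}

\begin{thebibliography}{CCGS22}\small

\bibitem[ABJ+22]{ABJ22} M.~Ajtai, V.~Braverman, T.~S.~Jayram, S.~Silwal, A.~Sun, D.~P.~Woodruff and S.~Zhou. The white-box adversarial data stream model. arXiv:2204.09136, 2022.

\bibitem[ADHS16]{ADHS16} A.~Aggarwal, V.~Dani, T.~P.~Hayes and J.~Saia. Distributed computing with channel noise. arXiv:1612.05943, 2016.

\bibitem[BEGH16]{BEGH16} M.~Braverman, K.~Efremenko, R.~Gelles and B.~Haeupler. Constant-rate coding for multiparty interactive communication is impossible. In \emph{STOC}, 2016.

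\bibitem[CCDZ26]{CCDZ26} J.~Chalopin, Y.-J.~Chang, G.~A.~Di Luna and H.~Zhou. Efficient counting and simulation in content-oblivious rings. arXiv:2603.28260, 2026.

\bibitem[CCGS22]{CCGS22} K.~Censor-Hillel, S.~Cohen, R.~Gelles and G.~Sela. Distributed computations in fully-defective networks. arXiv:2205.11148, 2022.

\bibitem[CGH19]{CGH19} K.~Censor-Hillel, R.~Gelles and B.~Haeupler. Making asynchronous distributed computations robust to noise. \emph{Distributed Computing}, 32(5):405--421, 2019. arXiv:1702.07403.

\bibitem[EK11]{EK11} Y.~Emek and A.~Korman. New bounds for the controller problem. \emph{Distributed Computing}, 24, 2011.

\bibitem[GK17]{GK17} R.~Gelles and Y.~T.~Kalai. Constant-rate interactive coding is impossible, even in constant-degree networks. In \emph{ITCS}, 2017.

\bibitem[GKR19]{GKR19} R.~Gelles, Y.~T.~Kalai and G.~Ramnarayan. Efficient multiparty interactive coding for insertions, deletions and substitutions. In \emph{PODC}, 2019. arXiv:1901.09863.

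\bibitem[Hen65]{Hen65} F.~C.~Hennie. One-tape, off-line Turing machine computations. \emph{Information and Control}, 8, 1965.

\bibitem[HS16]{HS16} W.~M.~Hoza and L.~J.~Schulman. The adversarial noise threshold for distributed protocols. In \emph{SODA}, 2016.

\bibitem[JKL15]{JKL15} A.~Jain, Y.~T.~Kalai and A.~Lewko. Interactive coding for multiparty protocols. In \emph{ITCS}, 2015.

\bibitem[RM99]{RM99} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 19, 1999.

\bibitem[RS94]{RS94} S.~Rajagopalan and L.~J.~Schulman. A coding theorem for distributed computation. In \emph{STOC}, 1994.

\bibitem[Sch96]{Sch96} L.~J.~Schulman. Coding for interactive communication. \emph{IEEE Transactions on Information Theory}, 42(6):1745--1756, 1996.

\bibitem[Wan24]{Wan24} Y.~Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.

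\end{thebibliography}

\end{document}
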